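\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newenvironment{pf}{\noindent{\bf Proof}\quad}{\hfill$\Box$\medskip}
\newcommand{\la}{\lambda}

\begin{document}
\title{Short Proofs of Asymptotic Results for the Two-parameter Poisson-Dirichlet Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng and Gao proved a moderate deviation principle for the two-parameter Poisson-Dirichlet distribution as $\theta$ tends to infinity. We give a short proof for the full range of scales. After centering and scaling, the ranked frequencies are exponentially equivalent to the running minima of independent exponential random variables, and the theorem follows by contraction. We also give short proofs of their other two limit theorems: the moderate deviation principle for the homozygosity, under a weaker condition on the scale, and the large deviation principle for small $\alpha$ and $\theta$.
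\end{abstract}

\noindent{\bf Key words:} two-parameter Poisson-Dirichlet distribution, GEM representation, running minima, homozygosity, large deviations, moderate deviations.

\medskip
\noindent{\bf AMS subject classifications:} Primary: 60F10; Secondary: 92D10.

\section{Introduction}

Fix $0<\alpha<1$ and $\theta>-\alpha$. Take independent random variables $U_k\sim Beta(1-\alpha,\theta+k\alpha)$, $k\geq1$, and break a stick of unit length into the pieces
\begin{equation}\label{gem}
X_k=U_k\prod_{j<k}(1-U_j),\qquad k\geq1.
\end{equation}
This is the GEM representation. Ranking the pieces gives a sequence ${\bf P}=(P_1,P_2,\ldots)$ with $P_1\geq P_2\geq\cdots$, whose law $\Pi_{\alpha,\theta}$ is the two-parameter Poisson-Dirichlet distribution. For an integer $m\geq2$, the homozygosity of order $m$ is
\[
H_m({\bf P})=\sum_{i=1}^\infty P_i^m .
\]

The basic reference for $\Pi_{\alpha,\theta}$ is Pitman and Yor \cite{PY}. Handa \cite{Handa} found the fluctuations of ${\bf P}$ and of $H_m({\bf P})$ for large $\theta$. The large deviation principle (LDP) in that limit is due to Dawson and Feng \cite{DF} for $\alpha=0$ and to Feng \cite{F07} in general. For $\alpha=0$, moderate deviation principles (MDP) were obtained in \cite{FG08}, and the LDP for small $\theta$ in \cite{F08}. Feng and Gao \cite{FG10} extended these last results to two parameters.

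Our main purpose is to simplify the proof of the MDP for ${\bf P}$, which is Theorem 3.4 of \cite{FG10}. (Theorem numbers refer to the arXiv version.) The proof there first treats $P_1$. It then derives the joint density of $(P_1,\ldots,P_n)$ from a change of measure and Perman's formula, estimates the probabilities of small balls case by case, and checks exponential tightness. We replace these steps by a single coupling,
\[
\theta P_n\approx\beta+\min(\xi_1,\ldots,\xi_n),\qquad n\geq1,
\]
where $\beta$ is the centering constant and the $\xi_j$ are independent standard exponential variables. The coupling rests on two elementary inequalities and treats all ranks and all scales alike. It also explains the rate function: to raise the $n$th minimum to a level, one must raise each of $\xi_1,\ldots,\xi_n$ to that level.

Writing ranked Poisson points through the inverse tail of the L\'evy measure is a classical device of Ferguson and Klass \cite{FK}. The resulting marginal laws are used for $\alpha=0$ in \cite[Section 5]{FG08}, where the joint MDP is still obtained from densities. A reduction to independent variables is also used in \cite{FGZ}, for $\theta=0$ and $\alpha\to0$. We have not seen the comparison with running minima used for the present problem.

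We also reprove the other two limit theorems of \cite{FG10}. For the homozygosity we keep the method of \cite{FG08,FG10}, namely truncation and Campbell's theorem. Linearizing first makes the problem one-dimensional, and an explicit cutoff with one Taylor estimate then suffices. For small parameters we start, as in \cite[Lemmas 2.1 and 2.2]{F08}, from the LDP for the $U_k$. We contract the whole sequence at once, which removes the approximation and density arguments. No result of \cite{F08,FG08,FG10} is assumed.

Section 2 states the representation and the general facts that we use. Section 3 proves the MDP for ${\bf P}$, Section 4 the MDP for the homozygosity, and Section 5 the LDP for small parameters.

\section{Distributional Preliminaries}

In Sections 2--4, $\alpha\in(0,1)$ is fixed and $\theta>0$. Put
\[
\nu(dx)=\frac{x^{-1-\alpha}e^{-x}}{\Gamma(1-\alpha)}\,dx\quad(x>0),\qquad \Psi(x)=\nu((x,\infty)).
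\]
The only result about $\Pi_{\alpha,\theta}$ that we quote is the subordinator representation \cite[Proposition 21]{PY}, written here in terms of the jumps.

\begin{Prop}[Pitman and Yor]\label{py}
Let $L/\alpha$ have the $Gamma(\theta/\alpha,1)$ distribution. Given $L$, let $V_1>V_2>\cdots$ be the points of a Poisson process with intensity $L\nu$. Then $T=\sum_iV_i$ has the $Gamma(\theta,1)$ distribution, and $(V_1/T,V_2/T,\ldots)$ has law $\Pi_{\alpha,\theta}$.
\end{Prop}

We therefore take $P_n=V_n/T$. Given $L$, the decreasing bijection $L\Psi$ of $(0,\infty)$ carries $L\nu$ to Lebesgue measure. Hence the points $L\Psi(V_n)$ form a Poisson process of unit rate, that is,
\begin{equation}\label{arrival}
L\Psi(V_n)=\tau_n:=w_1+\cdots+w_n,
\end{equation}
where the $w_j$ are independent standard exponential variables.

If $G\sim Gamma(s,1)$ and $0<\eta<1$, Chernoff's bound gives
\[
P(|G/s-1|>\eta)\leq e^{-s(\eta-\log(1+\eta))}+e^{-s(-\eta-\log(1-\eta))}\leq2e^{-s\eta^2/4}.
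\]
Taking $s=\theta$ and $s=\theta/\alpha$, we get
\begin{equation}\label{chernoff}
P(|T/\theta-1|>\eta)\leq2e^{-\theta\eta^2/4},\qquad
P(|L/\theta-1|>\eta)\leq2e^{-\theta\eta^2/4}.
\end{equation}

As in \cite{FG10}, an LDP with speed $b\to0$ describes the limits of $b\log P(\cdot)$, and rate functions have compact level sets. Besides the G\"artner-Ellis theorem, we use three standard facts about random elements of Polish spaces, all at a common speed $b$.

\begin{itemize}
\item {\it Products} \cite[Exercise 4.2.7 and Theorem 4.6.1]{DZ}. If independent $Y_1,Y_2,\ldots$ satisfy LDPs with rate functions $J_1,J_2,\ldots$, then $(Y_k)_{k\geq1}$ satisfies an LDP in the product topology with rate function $\sum_kJ_k(y_k)$.
\item {\it Contraction} \cite[Theorem 4.2.1 and the remarks after it]{DZ}. Let $Y$ satisfy an LDP with rate function $J$, and let $\Phi$ be measurable and continuous at each point where $J<\infty$. Then $\Phi(Y)$ satisfies an LDP with rate function $\inf\{J(y):\Phi(y)=x\}$.
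\item {\it Exponential equivalence} \cite[Theorem 4.2.13]{DZ}. If $Y$ satisfies an LDP and $b\log P(d(Y,Y')>\delta)\to-\infty$ for every $\delta>0$, then $Y'$ satisfies the same LDP.
\end{itemize}

\section{Moderate Deviations for the Two-parameter Poisson-Dirichlet Distribution}

Let $\theta\to\infty$, and let $a=a(\theta)$ be any scale with
\begin{equation}\label{scale}
a\to\infty,\qquad \la:=\theta/a\to\infty.
\end{equation}
The centering constant is
\[
\beta=\log\theta-(1+\alpha)\log\log\theta-\log\Gamma(1-\alpha).
\]
A change of variable gives
\[
\Psi(x)=\frac{x^{-1-\alpha}e^{-x}}{\Gamma(1-\alpha)}\,q(x),\qquad
q(x)=\int_0^\infty(1+y/x)^{-1-\alpha}e^{-y}\,dy,
\]
and $q(x)$ increases to $1$ as $x\to\infty$. In particular,
\begin{equation}\label{center}
\theta\Psi(\beta)=q(\beta)\Big(\frac{\log\theta}{\beta}\Big)^{1+\alpha}\to1.
\end{equation}

With $w_j$ as in \eqref{arrival}, define
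\[
\xi_j=-\log(1-e^{-w_j}),\qquad M_n=\min(\xi_1,\ldots,\xi_n).
\]
Since $1-e^{-w_j}$ is uniform on $(0,1)$, the $\xi_j$ are independent standard exponential variables. The first lemma compares $M_n$ with $\tau_n$ and inverts $\Psi$.

\begin{lemma}\label{ineq}
{\rm (i)} For every $n\geq1$,
\[
M_n-\log(n+\tau_n)\leq-\log\tau_n\leq M_n.
\]
{\rm (ii)} If $x,v>0$ and $z=\log(\Psi(x)/\Psi(v))$, then
\[
q(x)z\leq v-x\leq\max(z,0).
\]
\end{lemma}

\begin{pf}
(i) From $w/(1+w)\leq1-e^{-w}\leq w$ we have $e^{-\xi_j}\leq w_j\leq(1+w_j)e^{-\xi_j}$. Therefore $e^{-M_n}\leq\tau_n\leq(n+\tau_n)e^{-M_n}$.

(ii) The derivative of $-\log\Psi$ is $1/q$, which is decreasing. So $-\log\Psi$ is concave, and its tangent at $x$ gives $z\leq(v-x)/q(x)$. Since $1/q\geq1$, we also have $z\geq v-x$ when $v\geq x$. When $v<x$ the upper bound is trivial.
\end{pf}

The second lemma is the coupling.

\begin{lemma}\label{coupling}
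For every $n\geq1$ and $\delta>0$,
\[
\lim_{\theta\to\infty}\frac1\la\log P\big(|\theta P_n-\beta-M_n|>\delta\la\big)=-\infty.
\]
\end{lemma}

\begin{pf}
Fix $K>0$, put $\eta=a^{-1/3}=(\la/\theta)^{1/3}$, and consider the event
\[
A=\big\{|L/\theta-1|\leq\eta,\ \ |T/\theta-1|\leq\eta,\ \ \tau_n\leq\la^2,\ \ \xi_1\leq K\la\big\}.
\]
By \eqref{chernoff} and $Ee^{\tau_n/2}=2^n$,
\begin{equation}\label{bad}
P(A^c)\leq4e^{-\la a^{1/3}/4}+2^ne^{-\la^2/2}+e^{-K\la}.
\end{equation}

The following estimates hold uniformly on $A$. By \eqref{arrival}, \eqref{center} and Lemma~\ref{ineq}(i),
\[
z:=\log\frac{\Psi(\beta)}{\Psi(V_n)}=\log\big(L\Psi(\beta)\big)-\log\tau_n=M_n+O(\log\la).
\]
Since $0\leq M_n\leq K\la$ and $q(\beta)\to1$, both $q(\beta)z$ and $\max(z,0)$ equal $M_n+o(\la)$. Lemma~\ref{ineq}(ii) now gives
\[
V_n=\beta+M_n+o(\la).
\]
Finally,
\[
\theta P_n-V_n=V_n(\theta/T-1)=O(\eta\log\theta+\eta\la)=o(\la),
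\]
because $\eta\to0$ and $\eta\log\theta=\la^{1/3}\theta^{-1/3}\log\theta=o(\la)$.

Thus $|\theta P_n-\beta-M_n|\leq\delta\la$ on $A$ for all large $\theta$. By \eqref{bad}, the upper limit of the expression in the lemma is at most $-K$, and $K$ is arbitrary.
\end{pf}

The main theorem follows at once.

\begin{theorem}\label{main}
Under \eqref{scale}, the sequence $\big(a(\theta)(P_n-\beta/\theta)\big)_{n\geq1}$ satisfies an LDP on ${\mathbb R}^\infty$, with the product topology, with speed $a(\theta)/\theta$ and rate function
\[
I(x_1,x_2,\ldots)=\begin{cases}\sum_{n=1}^\infty x_n,&x_1\geq x_2\geq\cdots\geq0,\\ \infty,&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{pf}
The variables $\xi_j/\la$ are independent with density $\la e^{-\la y}$ on $[0,\infty)$. Each satisfies an LDP with speed $1/\la$ and rate function $y$, so $(\xi_j/\la)_{j\geq1}$ satisfies an LDP on $[0,\infty)^\infty$ with rate function $\sum_jy_j$.

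The map $y\mapsto(\min_{j\leq n}y_j)_{n\geq1}$ is continuous, and its range consists of the nonincreasing nonnegative sequences. Such a sequence $x$ is its own image, and every preimage $y$ of $x$ has $y_n\geq x_n$ for all $n$. By contraction, $(M_n/\la)_{n\geq1}$ satisfies an LDP with rate function $I$.

Now $a(P_n-\beta/\theta)=(\theta P_n-\beta)/\la$. In the metric $d(x,y)=\sum_n2^{-n}(|x_n-y_n|\wedge1)$, if $2^{-N}\leq\delta$ then $d(x,y)>2\delta$ forces $|x_n-y_n|>\delta$ for some $n\leq N$. So Lemma~\ref{coupling} shows that $((\theta P_n-\beta)/\la)_{n\geq1}$ and $(M_n/\la)_{n\geq1}$ are exponentially equivalent.
\end{pf}

\noindent{\bf Remark.} For $\alpha=0$, Proposition~\ref{py} holds with $L=\theta$ by Kingman's definition \cite{K75}. The same proof then gives the one-parameter MDP of \cite{FG08}.

\section{Moderate Deviations for the Homozygosity}

Fix $m\geq2$, let $\theta\to\infty$, and assume now that
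\begin{equation}\label{scale2}
\frac{a(\theta)}{\sqrt\theta}\to0,\qquad\frac{a(\theta)}{\theta^{(m-1)/(2m-1)}}\to\infty.
\end{equation}
In place of the second condition, Theorem 4.3 of \cite{FG10} assumes that $\liminf a^{1-\varepsilon}/\theta^{(m-1)/(2m-1)}>0$ for some $0<\varepsilon<1/(2m-1)$, which is stronger. In this section we write
\[
\la=\theta/a^2,\qquad r=\theta^{1/(2m-1)}.
\]
Then \eqref{scale2} gives
\begin{equation}\label{cutoff}
\la\to\infty,\qquad r^{m-1}/a\to0,\qquad\la/r=(r^{m-1}/a)^2\to0.
\end{equation}

Set
\[
\mu_k=\int x^k\,\nu(dx)=\frac{\Gamma(k-\alpha)}{\Gamma(1-\alpha)},\qquad f(x)=\frac{x^m}{\mu_m}-mx.
\]
Since $\mu_1=1$ and $\mu_{k+1}=(k-\alpha)\mu_k$, we have $\int f\,d\nu=1-m$ and
\[
\sigma^2:=\int f^2\,d\nu+\alpha(m-1)^2=\frac{\Gamma(2m-\alpha)\Gamma(1-\alpha)}{\Gamma(m-\alpha)^2}+\alpha-m^2.
\]
We first treat the linear part of the homozygosity.

\begin{lemma}\label{linear}
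The variable
\[
W=\frac a\theta\Big(\sum_{i}f(V_i)+(m-1)\theta\Big)
\]
satisfies an LDP with speed $1/\la$ and rate function $z^2/(2\sigma^2)$.
\end{lemma}

\begin{pf}
Define $W'$ like $W$, with $f{\bf 1}_{(0,r]}$ in place of $f$. The mean number of points above $r$ is $\theta\Psi(r)$, so for large $\theta$,
\[
P(W\neq W')\leq\theta\Psi(r)\leq\theta e^{-r}.
\]
As $r/\la\to\infty$ and $\log\theta=o(r)$, the variables $W$ and $W'$ are exponentially equivalent.

Fix $t\in{\mathbb R}$ and put $g=(t/a)f{\bf 1}_{(0,r]}$. By \eqref{cutoff}, for large $\theta$ we have $|g(x)|\leq x/2$ for all $x>0$. Hence
\[
|e^g-1-g-g^2/2|\leq|g|^3e^{|g|}\leq|t|^3a^{-3}|f(x)|^3e^{x/2},
\]
and $|f(x)|^3e^{x/2}$ is $\nu$-integrable. Also $\int_r^\infty(|f|+f^2)\,d\nu=O(e^{-r/2})=O(a^{-3})$. Therefore
\[
u:=\int(e^g-1)\,d\nu=\frac{(1-m)t}a+\frac{t^2}{2a^2}\int f^2\,d\nu+O(a^{-3}).
\]
Campbell's theorem \cite[Section 3.2]{K93}, applied given $L$, yields
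\[
E\exp\Big(\sum_ig(V_i)\Big)=Ee^{uL}=(1-\alpha u)^{-\theta/\alpha}
\]
for large $\theta$. It follows that
\[
\frac1\la\log Ee^{\la tW'}=a^2\Big(\frac{(m-1)t}a+u+\frac{\alpha u^2}2+O(a^{-3})\Big)\to\frac{\sigma^2t^2}2.
\]
The limit is finite and differentiable on ${\mathbb R}$, so the G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the LDP for $W'$, and hence for $W$.
\end{pf}

\begin{theorem}\label{homo}
Under \eqref{scale2}, the variable
\[
Z=a(\theta)\Big(\frac{\theta^{m-1}\Gamma(1-\alpha)}{\Gamma(m-\alpha)}H_m({\bf P})-1\Big)
\]
satisfies an LDP with speed $a^2(\theta)/\theta$ and rate function $z^2/(2\sigma^2)$.
\end{theorem}

\begin{pf}
Put $\rho=T/\theta$. From $\sum_iV_i^m=T^mH_m({\bf P})$ we obtain
\[
W=\rho^mZ+a\big(\rho^m-1-m(\rho-1)\big).
\]
Fix $K>0$ and let $B=\{|\rho-1|\leq a^{-3/4},\ |W|\leq K\}$. On $B$ the last term is $O(a^{-1/2})$, so $Z-W\to0$ uniformly on $B$. By \eqref{chernoff},
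\[
P(B^c)\leq2e^{-\la a^{1/2}/4}+P(|W|>K).
\]
Lemma~\ref{linear} now gives $\limsup\la^{-1}\log P(|Z-W|>\delta)\leq-K^2/(2\sigma^2)$ for every $\delta>0$. Letting $K\to\infty$ shows that $Z$ and $W$ are exponentially equivalent.
\end{pf}

\section{LDP for Small Parameters}

Give $\nabla=\{{\bf p}:p_1\geq p_2\geq\cdots\geq0,\ \sum_ip_i\leq1\}$ the product topology, and let $\nabla_n$ consist of those ${\bf p}\in\nabla$ with $p_1+\cdots+p_n=1$. Let $0<\alpha<1$ and $\theta>-\alpha$ vary so that
\begin{equation}\label{small}
\varepsilon:=\alpha\vee|\theta|\to0,\qquad\frac{\log(\alpha+\theta)}{\log\varepsilon}\to c\in[1,\infty],
\end{equation}
and put $b=1/\log(1/\varepsilon)$. If $\theta\geq0$, then $\varepsilon\leq\alpha+\theta\leq2\varepsilon$, so the second condition holds automatically with $c=1$. Set $c_1=c$ and $c_k=1$ for $k\geq2$.

\begin{lemma}\label{stick}
Each $U_k$ satisfies an LDP on $[0,1]$ with speed $b$ and rate function $J_k$, where $J_k(1)=0$ and $J_k(u)=c_k$ for $u<1$.
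\end{lemma}

\begin{pf}
Put $s=\theta+k\alpha$. For $k\geq2$ we have $\varepsilon\leq s\leq(k+1)\varepsilon$, so $b\log s\to-c_k$ for every $k\geq1$. The density of $U_k$ is
\[
s\,\frac{\Gamma(1-\alpha+s)}{\Gamma(1-\alpha)\Gamma(1+s)}\,u^{-\alpha}(1-u)^{s-1}.
\]
By dominated convergence, for $0\leq x<y<1$,
\[
s^{-1}P(x\leq U_k\leq y)\to\int_x^y\frac{du}{1-u}\in(0,\infty).
\]
A closed set that omits $1$ lies in such an interval, and a nonempty open set contains one. Moreover, every neighborhood of $1$ has probability tending to one. These facts give both bounds of the LDP.
\end{pf}

\begin{theorem}\label{ladder}
Under \eqref{small}, $\Pi_{\alpha,\theta}$ satisfies an LDP on $\nabla$ with speed $b$ and rate function
\[
S({\bf p})=\begin{cases}0,&{\bf p}=(1,0,\ldots),\\ c+n-2,&{\bf p}\in\nabla_n,\ p_n>0,\ n\geq2,\\ \infty,&{\bf p}\notin\bigcup_n\nabla_n.\end{cases}
\]
\end{theorem}

\begin{pf}
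By Lemma~\ref{stick}, $U=(U_k)_{k\geq1}$ satisfies an LDP on $[0,1]^\infty$ with rate function $J(u)=\sum_kJ_k(u_k)$. Let $x_k(u)=u_k\prod_{j<k}(1-u_j)$, and let $\Phi(u)\in\nabla$ be the ranked sequence of the $x_k(u)$. By \eqref{gem}, ${\bf P}=\Phi(U)$.

Suppose that $J(u)<\infty$. Then some coordinate of $u$ equals $1$; let $u_l$ be the first. For $k>l$ we have $x_k(u)=0$ and $x_k(v)\leq1-v_l$ for every $v$. Hence $\sup_k|x_k(v)-x_k(u)|\to0$ as $v\to u$. Ranking does not increase the supremum distance, so $\Phi$ is continuous at $u$. By contraction, ${\bf P}$ satisfies an LDP with rate function $\inf\{J(u):\Phi(u)={\bf p}\}$.

For $u$ and $l$ as above, $\Phi(u)\in\nabla_l$ and $J(u)\geq c_1+\cdots+c_{l-1}$. So the infimum is infinite outside $\bigcup_n\nabla_n$. If ${\bf p}\in\nabla_n$ and $p_n>0$, then $l\geq n$, and the infimum is at least $c_1+\cdots+c_{n-1}=S({\bf p})$. This value is attained by $u_k=p_k/(p_k+\cdots+p_n)$ for $k<n$ and $u_k=1$ for $k\geq n$.
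\end{pf}

\noindent{\bf Remark.} For $c=1$ the rate is $n-1$, which is Theorem 5.1 of \cite{FG10}. This covers the standing assumption $\theta>0$ of that paper. The statement of that theorem also allows $-\alpha<\theta<0$, but its proof uses $b\log(\alpha+\theta)\to-1$, that is, $c=1$. This condition cannot be dropped: along $\theta=-\alpha+\alpha^2$ we have $c=2$, and the rate for $n\geq2$ is $n$ rather than $n-1$.

\begin{thebibliography}{99}
\bibitem{DF} D. A. Dawson and S. Feng. Asymptotic behavior of the Poisson-Dirichlet distribution for large mutation rate. {\it Ann. Appl. Probab.} {\bf 16} (2006), 562--582.

\bibitem{DZ} A. Dembo and O. Zeitouni. {\it Large Deviations Techniques and Applications}, 2nd edition. Springer, New York, 1998.

\bibitem{F07} S. Feng. Large deviations for Dirichlet processes and Poisson-Dirichlet distribution with two parameters. {\it Electron. J. Probab.} {\bf 12} (2007), 787--807.

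\bibitem{F08} S. Feng. Poisson-Dirichlet distribution with small mutation rate. arXiv:0805.3113 (2008).

\bibitem{FG08} S. Feng and F. Gao. Moderate deviations for Poisson-Dirichlet distribution. {\it Ann. Appl. Probab.} {\bf 18} (2008), 1794--1824.

\bibitem{FG10} S. Feng and F. Gao. Asymptotic results for the two-parameter Poisson-Dirichlet distribution. {\it Stochastic Process. Appl.} {\bf 120} (2010), 1159--1177. arXiv:0906.2217.

\bibitem{FGZ} S. Feng, F. Gao and Y. Zhou. Limit theorems associated with the Pitman-Yor process. arXiv:1602.08382 (2016).

\bibitem{FK} T. S. Ferguson and M. J. Klass. A representation of independent increment processes without Gaussian components. {\it Ann. Math. Statist.} {\bf 43} (1972), 1634--1643.

\bibitem{Handa} K. Handa. The two-parameter Poisson-Dirichlet point process. {\it Bernoulli} {\bf 15} (2009), 1082--1116.

\bibitem{K75} J. F. C. Kingman. Random discrete distributions. {\it J. Roy. Statist. Soc. Ser. B} {\bf 37} (1975), 1--22.

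\bibitem{K93} J. F. C. Kingman. {\it Poisson Processes}. Oxford University Press, 1993.

\bibitem{PY} J. Pitman and M. Yor. The two-parameter Poisson-Dirichlet distribution derived from a stable subordinator. {\it Ann. Probab.} {\bf 25} (1997), 855--900.
\end{thebibliography}

\end{document}
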